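# Information sets from defining sets in solvable group codes

Claude

*Autonomous unpublished manuscript*

*Abstract*—We construct an information set for every two-sided ideal of a semisimple solvable group algebra from its defining set. When the characteristic divides the length, we find all solvable groups for which the defining set, taken with multiplicities, still determines an information set, and we give the construction for each of them. For abelian codes, a defining set that records orders of vanishing works for every length and every finite field. These results extend the theorem of Bernal and Simón on semisimple abelian codes.

## I. Introduction

Systematic encoding and permutation decoding both start from an information set. When a code is specified by its zeros, one would like to read such a set directly from them.

Imai [9] did this for binary two-dimensional cyclic codes, while Sakata [19] and Chabanne [6] used polynomial division and Groebner bases. Bernal and Simón [1, Theorem 9] solved the problem for abelian codes whose length is coprime to the characteristic. They later showed that their set agrees with the Groebner basis one [2], and applied it to Reed-Muller codes [3]. The same set is given by the interpolation algorithms of Cerlienco and Mureddu [5] and of Felszeghy, Ráth and Rónyai [8]. The first of these also admits multiple zeros prescribed by the vanishing of individual derivatives. For non-abelian groups, the results known to us concern particular ideals of symmetric group algebras [18], [7].

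In this paper we weaken both hypotheses of [1], commutativity and coprimality. Let $p$ be the characteristic.

- For every solvable group with cyclic Sylow $p$-subgroups, in particular in the semisimple case, and for one further family, we compute check positions for every two-sided ideal by counting its zeros with multiplicities (Theorem 11).
- For every other solvable group, no rule can do this over all finite fields of characteristic $p$ (Theorem 15). For left ideals we settle the same question for all finite groups (Corollary 16).
- For abelian codes, we remove the coprimality hypothesis altogether by using orders of vanishing in place of multiplicities (Theorem 17).

We do not obtain a construction for two-sided ideals of non-solvable groups.

Section III describes the construction and Section IV illustrates it. Section V proves that it is correct, and Section VI that its range cannot be enlarged among solvable groups. Section VII treats abelian codes with repeated roots.

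## II. Preliminaries

All groups are finite, $\mathbb F$ is a finite field of characteristic $p$, and $K$ is its algebraic closure. A *code* is a two-sided ideal $\mathcal C$ of $\mathbb FG$, with positions indexed by $G$. A subset of $G$ is a set of *check positions*, that is, the complement of an information set, exactly when it gives a basis of $\mathbb FG/\mathcal C$. Extension of scalars does not affect this condition, and every ideal of $KG$ is defined over a finite field. So we work over $K$.

Let $\operatorname{Irr}(G)$ be the set of irreducible $K$-representations of $G$, up to equivalence. The *defining set* of $\mathcal C$ is
$$D(\mathcal C)=\{\varphi\in\operatorname{Irr}(G)\mid \varphi(\mathcal C)=0\}.$$
For each $\varphi$ choose a primitive idempotent $e_\varphi\in KG$ with $\varphi(e_\varphi)\ne0$. The *multiplicities* of $\mathcal C$ are the integers
$$m_{\mathcal C}(\psi,\varphi)=\dim e_\psi(KG/\mathcal C)e_\varphi .$$
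They count the composition factors of the bimodule $KG/\mathcal C$. If $G$ is abelian, they vanish for $\psi\neq\varphi$, and $m_{\mathcal C}(\varphi,\varphi)$ is the usual multiplicity of the zero $\varphi$. If $p\nmid|G|$, they equal $1$ for $\psi=\varphi\in D(\mathcal C)$ and $0$ otherwise.

We recall some Clifford theory (see [17]). Let $N\trianglelefteq G$ and $\theta\in\operatorname{Irr}(N)$. Write $\operatorname{Irr}(G|\theta)$ for the irreducible representations whose restriction contains $\theta$, and $G_\theta$ for the stabilizer of $\theta$. Put $H_\theta=G_\theta/N$ and $\bar g=gN$. Assume that

$(*)$ $p\nmid|N|$, and the Sylow subgroups of $G/N$ for primes other than $p$ are cyclic.

Then $H^2(H_\theta,K^*)$ is trivial, so $\theta$ extends to a representation $\hat\theta$ of $G_\theta$. If $\varepsilon_\theta$ is the central primitive idempotent of $KN$ belonging to $\theta$, then $\varepsilon_\theta g\mapsto\hat\theta(g)\otimes\bar g$ is an isomorphism
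$$\varepsilon_\theta KG\varepsilon_\theta=\varepsilon_\theta KG_\theta\cong M_{\deg\theta}(K)\otimes KH_\theta. \tag{1}$$
It maps $\varepsilon_\theta\mathcal C\varepsilon_\theta$ onto $M_{\deg\theta}(K)\otimes I_\theta$ for an ideal $I_\theta$ of $KH_\theta$. The map $\lambda\mapsto\lambda^*=\operatorname{Ind}_{G_\theta}^G(\hat\theta\otimes\lambda)$ is a bijection from $\operatorname{Irr}(H_\theta)$ to $\operatorname{Irr}(G|\theta)$. Taking for $e_{\lambda^*}$ a diagonal matrix unit tensored with $e_\lambda$, we get
$$m_{\mathcal C}(\mu^*,\lambda^*)=m_{I_\theta}(\mu,\lambda). \tag{2}$$
The ideals $I_\theta$ determine $\mathcal C$. Indeed, $\varepsilon_\theta\mathcal C\varepsilon_{\theta'}$ is zero unless $\varepsilon_{\theta'}=g^{-1}\varepsilon_\theta g$ for some $g$, and then it equals $\varepsilon_\theta\mathcal C\varepsilon_\theta g$.

## III. Construction of information sets

We begin with a solvable group $N$ of order coprime to $p$. Fix a series $1=N_0\trianglelefteq\cdots\trianglelefteq N_n=N$ in which $N_i/N_{i-1}$ is cyclic of order $r_i$, generated by the coset of $t_i$. For $D\subseteq\operatorname{Irr}(N_i)$ and $\theta\in\operatorname{Irr}(N_{i-1})$, put
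$$M_D(\theta)=\sum_{\chi\in D\cap\operatorname{Irr}(N_i|\theta)}\frac{\deg\chi}{\deg\theta},\qquad D[j]=\{\theta\mid M_D(\theta)>j\}.$$
Let $\Gamma_0(D)$ be empty if $D$ is empty, and $\{1\}$ otherwise. Define
$$\Gamma_i(D)=\bigcup_{0\le j<r_i}\Gamma_{i-1}(D[j])\,t_i^{\,j},\qquad \Gamma_N=\Gamma_n. \tag{3}$$
By induction, $D\subseteq D'$ implies $\Gamma_N(D)\subseteq\Gamma_N(D')$.

We now allow $p$ to divide the length. Write $\operatorname{AGL}(1,Q)=\mathbb F_Q\rtimes\mathbb F_Q^*$, and let $O_{p'}(G)$ be the largest normal subgroup of $G$ of order coprime to $p$.

**Definition 1.** *A solvable group $G$, with $N=O_{p'}(G)$, is $p$-admissible if one of the following holds.*

(C) *The Sylow $p$-subgroups of $G$ are cyclic, possibly trivial.*

(A) *$G/N\cong\operatorname{AGL}(1,Q)$ with $Q=p^h$ and $h\ge2$, and every $\theta\in\operatorname{Irr}(N)$ satisfies $G_\theta=G$ or $p^2\nmid|G_\theta|$.*

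In both cases $G/N=P\rtimes L$, where $P$ is a $p$-group and $L=\langle t\rangle$ has a faithful character $\omega:L\to K^*$. We specify $\omega$ and an ordering of $P$ as follows.

In case (C), the Fitting subgroup of $G/N$ is a $p$-group containing its centralizer, so it is the Sylow subgroup $P=\langle y\rangle$. A complement $L$ acts faithfully on $P/P^p$, by a character $\omega:L\to\mathbb F_p^*$. We order $P$ as $1<y<y^2<\cdots$.

In case (A), write $P=\{[a]\mid a\in\mathbb F_Q\}$, where $[a][a']=[a+a']$ and $g[a]g^{-1}=[\omega(g)a]$ for $g\in L$. We fix a primitive element $\alpha$ of $\mathbb F_Q\subseteq K$ and order $P$ as $[0]<[1]<[\alpha]<\cdots<[\alpha^{Q-2}]$.

Thus $(*)$ holds. We regard $\omega$ as a character of $G$. For $\theta\in\operatorname{Irr}(N)$ and $x\in P$, set
$$U_\theta=H_\theta\cap P,\qquad \ell_\theta=|H_\theta:U_\theta|,\qquad w_\theta=|L|/\ell_\theta,$$
$$\nu_\theta(x)=|\{x'\in U_\theta x\mid x'<x\}|.$$
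These parameters depend only on the group. The code enters through the counts
$$n_\theta(b)=|\{\varphi\in\operatorname{Irr}(G|\theta)\mid \ell_\theta\, m_{\mathcal C}(\omega^b\otimes\varphi,\varphi)>b\}|\qquad(0\le b<|U_\theta|),$$
$$k_\theta(d)=|\{b\mid n_\theta(b)>d\}|\qquad(0\le d<\ell_\theta).$$
For $x\in P$ and $0\le j<|L|$, choose a preimage $g_{x,j}\in G$ of $xt^j$. Finally, define
$$D_{x,j}=\{\theta\mid \nu_\theta(x)<k_\theta(\lfloor j/w_\theta\rfloor)\},\qquad
\Gamma(\mathcal C)=\bigcup_{x,j}\Gamma_N(D_{x,j})\,g_{x,j}. \tag{4}$$

**Remarks 2.** a) If $p\nmid|G|$, then (4), with $g_{1,0}=1$, is $\Gamma_G(D(\mathcal C))$. It uses only the degrees and restrictions of ordinary characters. So one set serves in all characteristics not dividing $|G|$.

b) Suppose also that $G=\langle t_1\rangle\times\cdots\times\langle t_n\rangle$. Then $M_D(\theta)$ is the number of tuples of $D$ with a given initial segment, which is the number $M(e)$ of [1]. In the notation of that paper, $D[j]=\{e\mid M(e)\ge f[u]\}$ for $f[u+1]\le j<f[u]$, and the next step produces the numbers $\mu_u$. Continuing in this way, (3) becomes the set of [1, Theorem 9].

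## IV. Examples

In $S_4$, put $a=(12)(34)$, $b=(13)(24)$, $c=(123)$, $s=(12)$ and $V=\langle a,b\rangle$. Let $\sigma$ be the standard representation, of degree $3$.

**Example 3.** Let $G=S_4$ and $p\ge5$, with $(t_1,t_2,t_3,t_4)=(a,b,c,s)$. Take $D=\{1,\operatorname{sgn},\sigma\}$, which defines a $[24,13]$ code. Then $D[0]=\{1,\sigma|_{A_4}\}$ and $D[1]=\{1\}$. The function $M_{D[0]}$ has value $1$ at the trivial character of $V$ and $3$ at the other three. Hence
$$\Gamma(\mathcal C)=V\cup\{1,a,b\}c\cup\{1,a,b\}c^2\cup\{s\}.$$

**Example 4.** Let $G=S_4$ and $p=3$, so that $N=V$, $y=\bar c$, $t=\bar s$ and $\omega=\operatorname{sgn}$. Let $\mathcal C$ be the annihilator of the permutation module on the six unordered pairs. Its nonzero multiplicities are $m(1,1)=2$ and
$$m(1,\omega)=m(\omega,1)=m(\omega,\omega)=m(\sigma,\sigma)=1.$$
For $\theta=1$ we get $n_\theta=(2,2,1)$ and $k_\theta=(3,2)$. For $\theta\ne1$ we get $U_\theta=1$ and $k_\theta=(1,0)$. Hence $\Gamma(\mathcal C)=A_4\cup\{s,cs\}$.

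**Example 5.** The group $A_4=\operatorname{AGL}(1,4)$ satisfies (A) for $p=2$, with $N=1$. Let $\mathcal C$ be the annihilator of the permutation module on four points. Then $m(1,1)=2$, $m(\omega,\omega^2)=m(\omega^2,\omega)=0$, and the other multiplicities are $1$. So $n_1=(3,2,2,1)$ and $k_1=(4,3,1)$. With the order $1<a<b<ab$,
$$\Gamma(\mathcal C)=V\cup\{1,a,b\}c\cup\{c^2\}.$$

The last example shows that some condition on $G$ is needed.

**Example 6.** Let $G=C_p\times C_p$. For a subgroup $Z$ of order $p$, write $G/Z=\langle y\rangle$ and let $\mathcal C_Z$ be the kernel of $\mathbb F_pG\to\mathbb F_p\langle y\rangle/((y-1)^2)$. Each $\mathcal C_Z$ has the single zero $1$, with multiplicity $2$. Any two positions are congruent modulo some $Z$, and then they are not check positions for $\mathcal C_Z$.

## V. Main theorem

We use ideals of leading coefficients, as in the theory of Groebner bases, and compute their defining sets by Clifford theory.

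Let $N\trianglelefteq G$. Let $g_0,\dots,g_{r-1}$ be a basis of $KG$ as a left $KN$-module such that $KNg_j=g_jKN$, for instance a transversal of $N$. Put
$$F_j=\mathcal C+\sum_{i<j}KNg_i,\qquad \mathcal C_j=\{a\in KN\mid ag_j\in F_j\}.$$

**Lemma 7.** *Each $\mathcal C_j$ is an ideal of $KN$. If $\Delta_j$ is a set of check positions for $\mathcal C_j$, then $\bigcup_j\Delta_jg_j$ gives a basis of $KG/\mathcal C$.*

*Proof:* The first assertion holds because $F_j$ is a $KN$-bimodule and $KNg_j=g_jKN$. The second holds because $a\mapsto ag_j$ induces a linear isomorphism $KN/\mathcal C_j\to F_{j+1}/F_j$. ∎

**Lemma 8.** *Assume $(*)$, and let the $g_j$ form a transversal. Then $\theta\notin D(\mathcal C_j)$ if and only if*
$$1\in I_\theta+\operatorname{span}\big(H_\theta\cap\{\bar g_i\bar g_j^{-1}\mid i<j\}\big).$$

*Proof:* Write $\varepsilon=\varepsilon_\theta$. As $KN$ is semisimple, $\theta\notin D(\mathcal C_j)$ means $\varepsilon\in\mathcal C_j$, that is, $\varepsilon\in F_jg_j^{-1}$. Since $F_jg_j^{-1}$ is a $KN$-bimodule, this is equivalent to
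$$\varepsilon\in\varepsilon\mathcal C\varepsilon+\sum_{i<j}\varepsilon KNg_ig_j^{-1}\varepsilon .$$
The space $\varepsilon KNg\varepsilon$ is zero for $g\notin G_\theta$. For $g\in G_\theta$ it corresponds under (1) to $M_{\deg\theta}(K)\otimes\bar g$. ∎

If $I$ is an ideal of codimension $k$ in a cyclic group algebra $K\langle z\rangle$, division by its generator polynomial gives
$$z^d\in I+\operatorname{span}\{1,z,\dots,z^{d-1}\}\iff d\ge k. \tag{5}$$

**Proposition 9.** *If $N$ is solvable and $p\nmid|N|$, then $\Gamma_N(D(\mathcal C))$ is a set of check positions for every code $\mathcal C\subseteq KN$.*

*Proof:* We use induction on $n$, the case $n=0$ being clear. Put $D=D(\mathcal C)$, and take the transversal $g_j=t_n^j$ of $N_{n-1}$.

For $\theta\in\operatorname{Irr}(N_{n-1})$, let $w$ be the index of its stabilizer. Then $H_\theta$ is generated by $z=\bar t_n^{\,w}$, and every member of $\operatorname{Irr}(N|\theta)$ has degree $w\deg\theta$. By (2), $I_\theta$ has codimension $k=|D\cap\operatorname{Irr}(N|\theta)|$. Thus $M_D(\theta)=wk$.

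The set spanned in Lemma 8 is $\{z^{-1},\dots,z^{-d}\}$, with $d=\lfloor j/w\rfloor$. Multiplying by $z^d$ and using (5), we find that $\theta\in D(\mathcal C_j)$ if and only if $d<k$, that is, $j<M_D(\theta)$. So $D(\mathcal C_j)=D[j]$, and Lemma 7 completes the induction. ∎

Now let $G$ be $p$-admissible. Fix $\theta\in\operatorname{Irr}(O_{p'}(G))$ and drop it from the subscripts. By the Schur-Zassenhaus theorem, $H=U\rtimes\langle z\rangle$, where $z$ has order $\ell$ and $z\in Pt^w$.

**Lemma 10.** *The algebra $KU$ has a basis $u_0,\dots,u_{|U|-1}$ with the following properties.*

1. *$zu_bz^{-1}=\omega(z)^bu_b$.*
2. *If $b<b'$ and $b\equiv b'\pmod\ell$, then $u_{b'}\in\operatorname{rad}(KU)u_b$.*
3. *Let $J$ be an ideal of codimension $k$ spanned by some of the $u_b$, and let $x_0<x_1<\cdots$ be a coset of $U$ in $P$. Then the elements $x_ix_0^{-1}$ with $i<k$ give a basis of $KU/J$.*

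*Proof:* The case $U=1$ is trivial. Suppose that $U=\langle v\rangle\ne1$ is cyclic. Conjugation by $z$ is diagonalizable, and acts on $\operatorname{rad}(KU)/\operatorname{rad}(KU)^2$ by $\omega(z)$. So the radical is generated by an eigenvector $u$ with this eigenvalue, and $u_b=u^b$ satisfies 1) and 2).

In case (C), the $x_ix_0^{-1}$ are the consecutive powers of a generator of $U$, so 3) follows from (5). In case (A), we have $|U|=p$, $J=((v-1)^k)$ and $x_ix_0^{-1}=v^{a_i}$, with the $a_i$ distinct modulo $p$. In the basis of powers of $v-1$, these elements have the matrix $\big(\binom{a_i}{b}\big)_{i,b<k}$. Since $k\le p$, column operations turn it into a nonsingular Vandermonde matrix.

If $U$ is not cyclic, we are in case (A) with $U=P$ and $\ell=Q-1$. As in the theory of affine-invariant codes [13], consider the linear forms $f_b([a])=a^b$ for $0\le b<Q$, with $0^0=1$. Let $(u_b)$ be the dual basis. Then 1) is immediate. Since $f_0$ is the augmentation, $u_0$ is a unit and the other $u_b$ lie in the radical. This gives 2), where necessarily $(b,b')=(0,Q-1)$.

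For 3), assume $k>0$ and let $B=\{b\mid u_b\notin J\}$. Then $0\in B$, and $(f_b)_{b\in B}$ identifies $KU/J$ with $K^B$. Consider the matrix $(a^b)$ with $a=0,1,\alpha,\dots,\alpha^{k-2}$ and $b\in B$. Its first row is $(1,0,\dots,0)$. The complementary minor is a Vandermonde determinant in the distinct elements $\alpha^b$, $b\in B\setminus\{0\}$. ∎

We can now prove that the construction works.

**Theorem 11.** *Let $G$ be $p$-admissible and let $\mathcal C$ be a code in $KG$. Then $\Gamma(\mathcal C)$ is a set of check positions for $\mathcal C$. Moreover, $m_{\mathcal C}$ determines $\mathcal C$.*

*Proof:* We first describe $I=I_\theta$. The irreducible representations of $H$ are the characters $\lambda$ of $\langle z\rangle$, and we take $e_\lambda\in K\langle z\rangle$. By Lemma 10(1), $e_\mu KHe_\lambda$ has as a basis the $u_be_\lambda$ with $\omega^b\lambda=\mu$. These indices $b$ form a residue class modulo $\ell$ in $\{0,\dots,|U|-1\}$.

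By Lemma 10(2), a nonzero combination of them whose least index is $b$ equals a unit of $KU$ times $u_be_\lambda$. If it lies in $I$, then so do $u_be_\lambda$ and all later members of this basis. Hence $I$ is spanned by the $u_be_\lambda$ that it contains, and
$$u_be_\lambda\notin I\iff \lfloor b/\ell\rfloor<m_I(\omega^b\lambda,\lambda)
\iff b<\ell\, m_{\mathcal C}(\omega^b\otimes\lambda^*,\lambda^*).$$
Here we used (2) and $(\omega^b\lambda)^*=\omega^b\otimes\lambda^*$. Thus $m_{\mathcal C}$ determines every $I_\theta$, and therefore $\mathcal C$.

It also follows that $I=\bigoplus_bu_bI^{(b)}$, where $I^{(b)}$ is an ideal of codimension $n_\theta(b)$ in $K\langle z\rangle$. For $0\le d<\ell$, put
$$J_d=\Big\{a\in KU\ \Big|\ az^d\in I+\sum_{i<d}KUz^i\Big\}.$$
This is an ideal by Lemma 7. By (5), it is spanned by the $u_b$ with $n_\theta(b)\le d$, so its codimension is $k_\theta(d)$.

Order the transversal $(g_{x,j})$ first by $j$ and then by $x$, and let $\mathcal C_{x,j}\subseteq KN$ be the ideals of Lemma 7. Fix $(x,j)$ and put $d=\lfloor j/w\rfloor$ and $\nu=\nu_\theta(x)$. Write $Ux=\{x_0<x_1<\cdots\}$, so that $x=x_\nu$.

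The coset $Hxt^j$ is the union of the sets $Uz^{-i}xt^j\subseteq Pt^{j-iw}$ for $0\le i<\ell$. Those with $1\le i\le d$ precede $xt^j$, and those with $i>d$ follow it. By Lemma 8, $\theta\notin D(\mathcal C_{x,j})$ if and only if
$$1\in I+\sum_{i=1}^dKUz^{-i}+\operatorname{span}\{x_ix^{-1}\mid i<\nu\}.$$
Right multiplication by $z^d$ shows that this means $1\in J_d+\operatorname{span}\{x_ix^{-1}\mid i<\nu\}$. Multiplying by $xx_0^{-1}\in U$, we obtain the equivalent condition
$$x_\nu x_0^{-1}\in J_d+\operatorname{span}\{x_ix_0^{-1}\mid i<\nu\}.$$
By Lemma 10(3), it holds exactly when $\nu\ge k_\theta(d)$. Hence $D(\mathcal C_{x,j})=D_{x,j}$, and the theorem follows from Proposition 9 and Lemma 7. ∎

## VI. Scope of the construction

We now show that admissibility is necessary. The link between finiteness and distributivity of ideal lattices, which underlies the next two lemmas, goes back to Jans [11].

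**Lemma 12.** *If $KG$ has infinitely many ideals, then some codes with equal multiplicities have no common set of check positions. The same holds for left ideals, with multiplicities understood as the composition factors of the left module $KG/\mathcal C$.*

*Proof:* A module of finite length with no subquotient $S\oplus S$, $S$ simple, has finitely many submodules. Indeed, it has finitely many simple submodules, and induction applies to the quotient by each of them.

So there are ideals $I\subset I'$ with $I'/I=S\oplus S$ for a simple bimodule $S$. Define codes by
$$\mathcal C_\infty/I=0\oplus S,\qquad \mathcal C_\xi/I=\{(v,\xi v)\mid v\in S\}\quad(\xi\in K).$$
They have equal multiplicities. Let $\Gamma$ be a set of check positions for $\mathcal C_\infty$. The image of $\operatorname{span}\Gamma$ in $KG/I$ meets $S\oplus S$ in a complement of $0\oplus S$, which is the graph of a $K$-linear map $S\to S$. If $\xi$ is an eigenvalue of this map, then $\mathcal C_\xi\cap\operatorname{span}\Gamma\ne0$. The proof for left ideals is identical. ∎

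Since $G$ has finitely many subsets, finitely many of these codes suffice. The failure therefore occurs over a finite field.

**Lemma 13.** *Let $A$ be a finite-dimensional $K$-algebra with finitely many ideals, and let $e,e'$ be idempotents. Then $eAe'$ has finitely many $(eAe,e'Ae')$-sub-bimodules. If $e,e'$ are primitive, every nonzero sub-bimodule $Y$ has the unique maximal sub-bimodule*
$$Y'=\operatorname{rad}(eAe)Y+Y\operatorname{rad}(e'Ae'),$$
*and $\dim Y/Y'=1$. In particular, $eAe\cong K[X]/(X^c)$ for some $c$.*

*Proof:* Finiteness follows from $Y=e(AYA)e'$. In the primitive case both algebras are local, so every subspace of $Y/Y'$ is a sub-bimodule. As $K$ is infinite, Nakayama's lemma gives the second assertion. For the last, take $e'=e$ and $Y=\operatorname{rad}(eAe)$. ∎

**Proposition 14.** *Let $G$ be solvable with $O_{p'}(G)=1$ and with non-cyclic Sylow $p$-subgroups. If $KG$ has finitely many ideals, then $G\cong\operatorname{AGL}(1,p^h)$ with $h\ge2$.*

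*Proof:* Group algebras of quotients of $G$ also have finitely many ideals. The Fitting subgroup $P$ of $G$ is a nontrivial $p$-group. We write $\Phi$ for the Frattini subgroup.

*Step 1: $P$ is a Sylow subgroup.* By Gaschütz's theorem [15, Theorem 1.12], $G_0=G/\Phi(G)$ splits as $V_0\rtimes L$, where $V_0=P/\Phi(G)\ne1$ and $L\cong G/P$ acts faithfully on $V_0$.

Let $e\in KL$ be a primitive idempotent of augmentation $1$. It stays primitive in $KG_0$, since the kernel of $KG_0\to KL$ is nilpotent. So $E=eKG_0e\cong K[X]/(X^c)$. This algebra retracts onto its subalgebra $E_0=eKLe$, and the kernel contains $e\sum_{v\in V_0}v\ne0$. Thus $E=E_0\oplus(X^j)$ with $1\le j<c$.

If $j\ge2$, then $E_0$ contains an element congruent to $X$ modulo $X^2$. Such an element generates $E$, which is impossible. So $E_0=Ke$. As $\sum_{g\in L}g$ lies in $E_0$, it is a nonzero multiple of $e$. Taking augmentations gives $p\nmid|L|$.

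We may now write $G=P\rtimes L$. Since $\Phi(P)\le\Phi(G)$, the group $L$ acts faithfully on $V=P/\Phi(P)$. Here $|V|=Q=p^h$ with $h\ge2$.

*Step 2: $L$ is abelian.* Put $R=KV$, and let $T\cong K\otimes_{\mathbb F_p}V$ be an $L$-stable complement of $\operatorname{rad}(R)^2$ in $\operatorname{rad}(R)$. Every $v\in T$ satisfies $v^p=0$, so comparing dimensions gives
$$R=\operatorname{Sym}(T)/(v^p\mid v\in T)=\bigoplus_iR_i,$$
with an $L$-stable grading. For $\varphi,\psi\in\operatorname{Irr}(L)$, apply Lemma 13 in $K[V\rtimes L]$ to $Y=e_\psi\operatorname{rad}(R)^{p-1}KLe_\varphi$. It gives $\dim e_\psi R_{p-1}KLe_\varphi\le1$. In other words, the $L$-module $R_{p-1}\otimes\varphi$ is multiplicity-free.

Suppose that $T$ has an irreducible submodule $S$ with basis $v_1,\dots,v_k$, where $k\ge2$. Let $B=\bigoplus B_i$ be the subalgebra generated by $S$, so that $B_p\ne0$. Consider the $L$-homomorphisms
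$$B_p\xrightarrow{\ \delta\ }B_{p-1}\otimes S\xrightarrow{\ \pi\ }B_p,\qquad
\delta(f)=\sum_i\frac{\partial f}{\partial v_i}\otimes v_i,$$
where $\pi$ is multiplication. The map $\pi$ is surjective, and $\delta$ is injective because all exponents are less than $p$. Euler's identity gives $\pi\delta=0$. By Maschke's theorem, $B_p\oplus B_p$ embeds in $R_{p-1}\otimes S$, a contradiction. Hence the faithful module $T$ is a sum of characters, and $L$ is abelian.

*Step 3: $V\rtimes L=\operatorname{AGL}(1,Q)$.* Take a basis of $T$ consisting of $L$-eigenvectors. If two nonzero monomials $f,f'$ in this basis have the same character, then one divides the other. Otherwise the spaces
$$K(f+\xi f')+\operatorname{rad}(R)f+\operatorname{rad}(R)f'\qquad(\xi\in K)$$
would be distinct $L$-stable ideals of $R$, and would generate distinct ideals of $K[V\rtimes L]$.

If $V=V_1\oplus V_2$ were a nontrivial $L$-decomposition, an adapted basis would give two monomials in disjoint sets of variables, with characters $(\det V_i)^{p-1}=1$. So $V$ is irreducible. We may then identify $V$ with $\mathbb F_Q$, on which $L$ acts through an embedding $\omega:L\to\mathbb F_Q^*$.

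The characters of $T$ are $\omega^{p^i}$, $0\le i<h$. Thus the monomial whose exponents are the base $p$ digits of $b$, where $0\le b<Q$, has character $\omega^b$. Suppose $|L|<Q-1$, and take $b=p-1$ and $b'=b+|L|$. Then $b'<Q$, since both summands are at most $(Q-1)/2$. We have $b'>b$, and the last digit of $b'$ is less than $p-1$ because $p\nmid|L|$. So the two monomials have the same character and neither divides the other. This contradiction proves $|L|=Q-1$.

*Step 4: $\Phi(P)=1$.* Suppose not. Let $J=\operatorname{rad}(KP)$, let $I\ne0$ be the kernel of $KP\to R$, and let $s$ be maximal with $I\subseteq J^s$. By Jennings' theorem [12], the groups $P_i=P\cap(1+J^i)$ satisfy $P_i=[P_{i-1},P]P_{\lceil i/p\rceil}^{\,p}$. Hence $P_2=\Phi(P)$ and
$$P_{p+1}\le[\Phi(P),P]\Phi(P)^p<\Phi(P).$$
Therefore $s\le p\le h(p-1)$.

Let $KP=\bigoplus_\lambda W_\lambda$ be the decomposition into $L$-eigenspaces. Then $e_\lambda KGe_1=W_\lambda e_1$ and $e_\lambda KGe_\lambda=W_1e_\lambda$. So Lemma 13 applies to the $W_1$-bimodules $W_\lambda$, and $W_1=K[x]$ with $x$ nilpotent. The image of $x$ in $R$ is nilpotent and $L$-invariant, so it is a multiple of the monomial with $b=Q-1$. Thus $x\in J^{h(p-1)}+I\subseteq J^s$.

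Every character $\lambda$ occurs in $\operatorname{rad}(R)$, so $W_\lambda\cap I$ is a proper sub-bimodule of $Y=W_\lambda\cap J$. By Lemma 13, it lies in $xY+Yx\subseteq J^{s+1}$. Summing over $\lambda$ gives $I\subseteq J^{s+1}$, a contradiction. ∎

**Theorem 15.** *For a solvable group $G$, the following are equivalent.*

1. *Every family of codes in $KG$ with equal multiplicities has a common set of check positions.*
2. *$KG$ has finitely many ideals.*
3. *$G$ is $p$-admissible.*

That (C) implies 2) is classical, since $KG$ is then a serial algebra [16].

*Proof:* Theorem 11 gives 3) $\Rightarrow$ 1), and Lemma 12 gives 1) $\Rightarrow$ 2).

Assume 2), suppose that (C) fails, and put $N=O_{p'}(G)$. By Proposition 14, $G/N=P\rtimes L\cong\operatorname{AGL}(1,Q)$ with $Q\ge p^2$. By (1) and Lemma 13, every $KH_\theta$ has finitely many ideals.

Suppose that $U_\theta=H_\theta\cap P$ has order at least $p^2$. The group $O_{p'}(H_\theta)$ centralizes $U_\theta$, whose centralizer in $G/N$ is $P$. So $O_{p'}(H_\theta)=1$, and Proposition 14 gives $H_\theta\cong\operatorname{AGL}(1,|U_\theta|)$. In particular, $|U_\theta|-1$ divides $Q-1$, and $U_\theta=P$ implies $G_\theta=G$. This proves (A) when $Q=p^2$.

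Let $Q>p^2$. Then $Q/p-1$ does not divide $Q-1$, so no $U_\theta$ has index $p$ in $P$. Identify $P$ with a Sylow subgroup of $G$, and $\operatorname{Irr}(N)$ with the set of ordinary irreducible characters. For each $U<P$ of index $p$, every $U$-invariant member of $\operatorname{Irr}(N)$ is then $P$-invariant.

The Glauberman correspondence [10, Theorem 13.1] is a canonical bijection from these characters to $\operatorname{Irr}(C_N(U))$, so it commutes with $P$. Hence $P$ fixes all irreducible characters of $C_N(U)$, and therefore all its conjugacy classes. Each class has size coprime to $p$, so it meets $C_N(P)$. A proper subgroup cannot meet every class, whence $C_N(U)=C_N(P)$.

Since $P$ is non-cyclic elementary abelian and acts coprimely, the subgroups $C_N(U)$ generate $N$ [14, Section 8.3]. So $P$ centralizes $N$. Then $U_\theta=P$ for all $\theta$, and (A) holds. ∎

For left ideals we need no solvability assumption.

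**Corollary 16.** *Let $G$ be any finite group. The composition factors of $KG/\mathcal C$ determine a set of check positions for all left ideals $\mathcal C$ if and only if $G$ is abelian with cyclic Sylow $p$-subgroup.*

*Proof:* Sufficiency follows from Theorem 11. Conversely, $A=KG$ has finitely many left ideals by Lemma 12. Write $1=\sum e_i$ with orthogonal primitive idempotents. If $0\ne a\in e_iAe_j$ with $i\ne j$, the left ideals $A(e_i+\xi a)$, $\xi\in K$, are distinct. So $A=\prod e_iAe_i$, which is commutative by Lemma 13. By Theorem 15, $G$ satisfies (C). ∎

## VII. Applications to abelian codes with repeated roots

By Theorem 15, multiplicities do not suffice for an abelian group with non-cyclic Sylow $p$-subgroup. We refine them by means of Hasse derivatives, which were applied to repeated-root cyclic codes in [4].

Let $r_1,\dots,r_n$ be arbitrary positive integers, and let $\mathcal C$ be any ideal of
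$$KG=K[X_1,\dots,X_n]/(X_1^{r_1}-1,\dots,X_n^{r_n}-1).$$
Write $r_i=r_i'q_i$, where $q_i$ is a power of $p$ and $p\nmid r_i'$. Fix primitive $r_i'$-th roots of unity $\alpha_i$, and let $B=\prod_i\{0,\dots,q_i-1\}$. For $c=\sum_{\mathbf j}\lambda_{\mathbf j}X^{\mathbf j}$, $\mathbf a\in\prod_i\mathbb Z_{r_i'}$ and $\mathbf s\in B$, put
$$c_{\mathbf s}(\mathbf a)=\sum_{\mathbf j}\lambda_{\mathbf j}\prod_i\binom{j_i}{s_i}\alpha_i^{a_ij_i}.$$
Up to a nonzero factor, this is the $\mathbf s$-th Hasse derivative of $c$ at $(\alpha_1^{a_1},\dots,\alpha_n^{a_n})$.

Fix any monomial order $\prec$. The *order* of $c$ at $\mathbf a$ is the least $\mathbf s$ with $c_{\mathbf s}(\mathbf a)\ne0$, if there is one. The *refined defining set* of $\mathcal C$ is the family
$$D_{\mathbf s}=\{\mathbf a\mid\text{no }c\in\mathcal C\text{ has order }\mathbf s\text{ at }\mathbf a\}\qquad(\mathbf s\in B).$$
Thus $D_{\mathbf 0}=D(\mathcal C)$, and in the coprime case there are no other members. In general, finding the family takes linear algebra in dimension $q_1\cdots q_n$ at each zero separately.

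Write $X_i=x_iy_i$, with $x_i$ of order $r_i'$ and $y_i$ of order $q_i$. Let $N=\langle x_1,\dots,x_n\rangle$, and identify both $N$ and $\operatorname{Irr}(N)$ with $\prod_i\mathbb Z_{r_i'}$.

**Theorem 17.** *For every abelian code $\mathcal C$ and every monomial order,*
$$\big\{\mathbf j\ \big|\ (j_i\bmod r_i')_i\in\Gamma_N(D_{\mathbf s}),\text{ where }\mathbf s=(j_i\bmod q_i)_i\big\}$$
*is a set of check positions for $\mathcal C$.*

*Proof:* Put $u_i=y_i-1$. The $u^{\mathbf s}$, $\mathbf s\in B$, form a basis of $KG$ over $KN$. If $c=\sum c_{\mathbf s}u^{\mathbf s}$, then the character $\mathbf a$ takes the value $c_{\mathbf s}(\mathbf a)$ at $c_{\mathbf s}$. Apply Lemma 7 to this basis, listed in decreasing order. The resulting ideals are
$$\mathcal C_{\mathbf s}=\{c_{\mathbf s}\mid c\in\mathcal C,\ c_{\mathbf s'}=0\text{ for all }\mathbf s'\prec\mathbf s\}.$$
If $\mathbf a\notin D(\mathcal C_{\mathbf s})$, some codeword has order $\mathbf s$ at $\mathbf a$. Conversely, if $c$ is such a codeword, then $\varepsilon_{\mathbf a}c$ shows that $\mathbf a\notin D(\mathcal C_{\mathbf s})$. So $D(\mathcal C_{\mathbf s})=D_{\mathbf s}$. By Proposition 9, the elements $gu^{\mathbf s}$ with $g\in\Gamma_N(D_{\mathbf s})$ give a basis of $KG/\mathcal C$.

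If $\mathbf s\le\mathbf s'$ coordinatewise, multiplication by $u^{\mathbf s'-\mathbf s}$ shows that $\mathcal C_{\mathbf s}\subseteq\mathcal C_{\mathbf s'}$. Hence $\Gamma_N(D_{\mathbf s'})\subseteq\Gamma_N(D_{\mathbf s})$. For fixed $g$, the set of indices $\mathbf s$ occurring in our basis is therefore closed downwards. Over such a set, the $u^{\mathbf s}$ and the $y^{\mathbf s}$ span the same space. So the group elements $gy^{\mathbf s}$ with $g\in\Gamma_N(D_{\mathbf s})$ also give a basis. Since $X^{\mathbf j}=x^{\mathbf j}y^{\mathbf j}$, these are the stated positions. ∎

**Example 18.** Let $p=2$ and $(r_1,r_2)=(6,2)$, and let $\mathcal C$ be generated by $(1+X_1)(1+X_1+X_1^2X_2)$. Up to units, this polynomial expands as $u_1$ at $a=0$, and as $u_1+\alpha_1^au_2$ at $a=1,2$. With $(0,1)\prec(1,0)$ we obtain
$$D_{(0,0)}=\{0,1,2\},\quad D_{(0,1)}=\{0\},\quad D_{(1,0)}=\{1,2\},\quad D_{(1,1)}=\emptyset .$$
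Theorem 17 gives the check positions $(0,0),(1,0),(2,0),(3,0),(4,0),(0,1)$.
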